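\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{qn}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EN}{\mathbb{E}\,\mathrm{N}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\eps}{\varepsilon}

\title{On the order of growth of the number of real zeros\\ of random fewnomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_1,\ldots,f_n$ be real polynomials in $n$ variables with a common support of cardinality~$t$ and independent centered Gaussian coefficients, whose variances depend only on the monomial. B\"urgisser, Erg\"ur and Tonelli-Cueto bounded the expected number of positive zeros by $2^{1-n}\binom tn$. We prove the bound $3(n+1)^2(t/\pi)^{(n+1)/2}$. For fixed~$n$, the largest possible expectation has order $t^{(n+1)/2}$ if $n$ is odd and $t\log t$ if $n=2$. For every even~$n$ it is $t^{n/2}$ up to logarithmic factors, and one such factor is necessary, which disproves a conjecture of B\"urgisser. For equations with $t_1,\ldots,t_n$ terms and unrelated supports and variances, we prove the bound $3^nt_1\cdots t_n$, which is optimal up to the constant~$3$.
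\end{abstract}

\section{Introduction}

Models from chemistry, statistics and optimization lead to polynomial systems of which only the positive solutions are meaningful. The number of these solutions is controlled by the number of terms, whatever the degrees. In one variable this is Descartes' rule of signs. For $n$ equations in $n$ variables with $t$ exponent vectors, Khovanskii~\cite{Kho} bounded the number of nondegenerate positive zeros (those with invertible Jacobian matrix) in terms of $n$ and~$t$. His bound and its refinements~\cite{BS,WW} grow faster than exponentially in~$t$. The best known general constructions, due to Bihan~\cite{Bih26} and to Wang and Wang~\cite{WW}, have $\binom{t-1}{n}$ such zeros.

B\"urgisser, Erg\"ur and Tonelli-Cueto~\cite{BET} studied the problem for Gaussian random systems. They proved that the expected number of positive zeros is at most $2^{1-n}\binom tn$. This has the same order $t^n$ as the constructions just mentioned, and it raises the following question.

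\begin{qn}\label{q}
For fixed $n$, how fast can the expected number of positive zeros of a random fewnomial system grow with~$t$?
\end{qn}

We work in the model of~\cite{BET}. Write $\R_+:=(0,\infty)$. A \emph{support} $A\subseteq\Z^n$ of cardinality $t$ and a \emph{system of variances} $\sigma\colon A\to\R_+$ define the random polynomials
\[
 f_i(x):=\sum_{\alpha\in A}\sigma(\alpha)\,\xi_{i,\alpha}\,x^\alpha,\qquad i=1,\ldots,n,
\]
with independent standard Gaussian $\xi_{i,\alpha}$. Let $\EN(A,\sigma)$ be the expected number of their nondegenerate common zeros in $\R_+^n$. Let $E_n(t)$ be the supremum of $\EN(A,\sigma)$ over all $\sigma$ and all $A$ of cardinality~$t$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide positive factors that depend only on~$n$.

Our main result replaces the bound of~\cite{BET} by roughly its square root.

\begin{theorem}\label{main}
Every support $A\subseteq\Z^n$ of cardinality $t$ and every system of variances $\sigma$ satisfy
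\begin{equation}\label{main1}
 \EN(A,\sigma)\ \le\ 3(n+1)^2\Big(\frac t\pi\Big)^{\frac{n+1}2}
\end{equation}
and
\begin{equation}\label{main2}
 \EN(A,\sigma)\ \le\ 2\sqrt{(n+2)\binom{2t}{n+1}}\ \Big(\frac{e}{2\pi}\log\Big(1+\frac{2t}{n+1}\Big)\Big)^{\frac{n+1}2}.
\end{equation}
\end{theorem}

\begin{rem}
The bound \eqref{main1} lowers the exponent of $t$ for every $n\ge2$. Hence the average is of smaller order than the worst case. The bound \eqref{main2} is meant for large~$n$. If $n\to\infty$ and $t/n\to\kappa\ge4$, its $n$th root tends to at most $(e^2\kappa\log(1+2\kappa)/\pi)^{1/2}$. The $n$th root of the bound of~\cite{BET} tends to at least $32\kappa/27$, which is larger. For $t$ close to $n$, the bound of~\cite{BET} remains the better one.
\end{rem}

The next theorem answers Question~\ref{q} for odd $n$ and for $n=2$. In the remaining cases it determines the exponent of~$t$.

\begin{theorem}\label{growth}
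Fix $n$ and let $t$ be sufficiently large.
\begin{enumerate}
\item[(a)] If $n$ is odd, then $E_n(t)\asymp t^{(n+1)/2}$.
\item[(b)] If $n$ is even, then $t^{n/2}\log t\ \lesssim\ E_n(t)\ \lesssim\ t^{n/2}(\log t)^{n/2+1}$.
\item[(c)] $E_2(t)\asymp t\log t$.
\end{enumerate}
\end{theorem}

As far as we know, no bound of order below $t^n$ was available for general supports and $n\ge2$. Erg\"ur, Telek and Tonelli-Cueto~\cite[Theorem~1.5]{ETT} give a bound proportional to $\binom t{n+1}$; see Remark~\ref{r:ETT}. Further estimates, in terms of the geometry of the support, are due to Malajovich~\cite{Mal} and Mathis~\cite{Mat}.

More is known for the unit variances $\sigma=\mathbf 1$. For $n=1$, Jindal, Pandey, Shukla and Zisopoulos~\cite{JPSZ} found the optimal order $\sqrt t$. For supports $A_1,\ldots,A_n$ of cardinalities $t_1,\ldots,t_n$, B\"urgisser~\cite{Bur} proved the bound $(2\pi)^{-n/2}V_0\prod_i(t_i-1)$, where $V_0$ is the number of vertices of the Minkowski sum of the Newton polytopes. He conjectured a bound of the form $\kappa(n,V_0)\sqrt{t_1\cdots t_n}$, see \cite[Conjecture~1]{Bur}. Our lower bound for even $n$ refutes this.

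\begin{theorem}\label{counter}
Let $n$ be even and $t$ sufficiently large. There is a support $A\subseteq\N^n$ of cardinality $t$, whose convex hull is a simplex, such that $\EN(A,\mathbf 1)\gtrsim t^{n/2}\log t$.
\end{theorem}

\begin{rem}
Adding a binomial equation in a new variable halves the expectation and doubles $V_0$. So the conjecture fails for every $n\ge2$.
\end{rem}

Our method also applies to \emph{mixed} systems, in which each $f_i$ has its own support $A_i$ and its own system of variances $\sigma_i$. The best previous bound in this generality is $4^{-n}\prod_it_i(t_i-1)$, from \cite[Theorem~1.1]{ETT}. Here too we gain a square root.

\begin{theorem}\label{mixed}
A mixed system with supports of cardinalities $t_1,\ldots,t_n$ and arbitrary variances has on average at most $3^nt_1\cdots t_n$ nondegenerate zeros in $\R_+^n$.
\end{theorem}

\begin{rem}
By \eqref{oddlower} below, $E_1(t)\ge(t-1)/2$. Equations in separate variables therefore come arbitrarily close to $2^{-n}\prod_i(t_i-1)$, so only the constant $3$ can be improved. The bound $\prod_i(t_i-1)$ attributed to Kushnirenko is false for individual systems~\cite{Haa} and true for tropical ones~\cite{Bih16}. Theorem~\ref{mixed} shows that it holds on average, up to a constant factor per equation.
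\end{rem}

Like~\cite{BET}, we start from the integral formula of Edelman and Kostlan~\cite{EK} and expand it by the Cauchy--Binet formula. The earlier proofs bound each summand separately. We bound the summands jointly, by reading them as probabilities of disjoint events for a random polyhedron. Three known ideas enter. The first is to split the facets through a vertex into two groups by a generic linear form, as in the proofs of the upper bound theorem by McMullen~\cite{McM} and Seidel~\cite{Sei}. The second is the use of independent exponential clocks, familiar as the Gumbel-max trick. The third is the random sampling of Clarkson and Shor~\cite{CS}. The lower bound for odd $n$ is Viro's method on a cyclic polytope, which Bihan, Santos and Spaenlehauer~\cite{BSS} used for deterministic systems.

We do not determine the power of the logarithm for even $n\ge4$. We expect the lower bound in Theorem~\ref{growth}(b) to be the true order.

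\section{Preliminaries}

\subsection{Some polyhedral geometry}

We need the following form of the upper bound theorem~\cite{McM,Sei}. The unbounded case follows from the bounded one by intersecting with a large simplex.

\begin{proposition}\label{UBT}
A polyhedron in $\R^d$ defined by $m$ linear inequalities has at most $c_d(m+1)^{\lfloor d/2\rfloor}$ faces, where $c_d$ depends only on~$d$.
\end{proposition}

\subsection{Integral formulas for the expected number of zeros}

Throughout, $d:=n+1$. We pass to logarithmic coordinates, so that zeros are counted in $\R^n$. For $\alpha\in A$ put $\hat\alpha:=(\alpha,1)\in\R^d$. For $z=(x,h)\in\R^n\times\R$ put
\[
 y_\alpha(z):=\sigma(\alpha)e^{\langle\hat\alpha,z\rangle},\qquad u_\alpha(z):=\log y_\alpha(z),\qquad p_\alpha(x):=\frac{y_\alpha(z)^2}{\|y(z)\|_2^2}.
\]
The vector $p(x)$ does not depend on $h$ and is a probability distribution on~$A$. Let $\mu(x)$ be its mean and $C(x)$ its covariance matrix. The map $\psi:=(\sqrt{p_\alpha})_{\alpha\in A}$ to the unit sphere satisfies $\nabla\psi_\alpha=\psi_\alpha\,(\alpha-\mu)$. Hence $C=(D\psi)^TD\psi$.

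We call $R\subseteq A$ \emph{independent} if the vectors $\hat\alpha$, $\alpha\in R$, are linearly independent. A \emph{basis} is an independent set of cardinality~$d$, and the letter $I$ always denotes a basis. We write $\Delta_I:=|\det(\hat\alpha)_{\alpha\in I}|$ and $y_R:=\prod_{\alpha\in R}y_\alpha$, and we define $p_R$ likewise. Since $\det C=\det\sum_\alpha p_\alpha\hat\alpha\hat\alpha^T$, the Cauchy--Binet formula gives
\begin{equation}\label{CB}
 \det C=\sum_Ip_I\Delta_I^2 .
\end{equation}

Part (a) of the next result is \cite[Theorem~2.2]{BET} and goes back to~\cite{EK}. Part (b) is the Rice formula in the form of \cite[Theorem~2.1]{ETT}; see also \cite[Theorem~6.2]{AW}.

\begin{proposition}\label{rice}
{\rm(a)} We have $\EN(A,\sigma)=\pi^{-d/2}\,\Gamma(d/2)\int_{\R^n}\sqrt{\det C(x)}\,dx$.

{\rm(b)} For a mixed system, let $C_i$ be the covariance matrix belonging to $(A_i,\sigma_i)$, and let $X_i(x)\sim\mathcal N(0,C_i(x))$ be independent. The expected number of nondegenerate positive zeros equals
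\[
 (2\pi)^{-n/2}\int_{\R^n}\E\,|\det(X_1(x),\ldots,X_n(x))|\,dx .
\]
\end{proposition}

Our estimates for $\EN(A,\sigma)$ will come from the function
\[
 G(\eps):=\sum_I\int_{\R^d}e^{-\|y\|_2^2-\eps\|y\|_1}\,y_I\Delta_I\,dz,\qquad \eps>0 .
\]

\begin{corollary}\label{hom}
We have
\begin{align}
 \EN(A,\sigma)&=\frac{2}{\pi^{d/2}}\int_{\R^d}e^{-\|y\|_2^2}\Big(\sum_Iy_I^2\Delta_I^2\Big)^{1/2}dz,\label{hom1}\\
 \EN(A,\sigma)&\le\frac{2d\,\Gamma(d/2)}{\pi^{d/2}\,\Gamma(n/2)}\int_0^\infty G(\eps)\,d\eps .\label{hom2}
\end{align}
\end{corollary}

\begin{proof}
For fixed $x$ and $j>0$ we have
\begin{equation}\label{radial}
 \int_\R e^{-\|y\|_2^2}\,\|y\|_2^j\,dh=\tfrac12\Gamma(j/2).
\end{equation}
The case $j=d$, together with \eqref{CB} and Proposition~\ref{rice}(a), gives \eqref{hom1}.

For every $\gamma\in A$, the matrix $\sum_\alpha p_\alpha(\alpha-\gamma)(\alpha-\gamma)^T$ dominates $C$ in the positive semidefinite order. Expanding its determinant by Cauchy--Binet and bounding the $\ell_2$ norm by the $\ell_1$ norm, we get
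\[
 \|y\|_2^n\sqrt{\det C}\le\sum_{I\ni\gamma}y_{I\setminus\{\gamma\}}\Delta_I .
\]
Multiply by $y_\gamma$ and sum over $\gamma$. This yields
\[
 \|y\|_2^n\sqrt{\det C}\le\frac d{\|y\|_1}\sum_Iy_I\Delta_I=d\int_0^\infty e^{-\eps\|y\|_1}\sum_Iy_I\Delta_I\,d\eps .
\]
Now \eqref{hom2} follows from \eqref{radial} with $j=n$.
\end{proof}

\begin{rem}\label{r:ETT}
The substitution $z\mapsto(y_\alpha)_{\alpha\in I}$ shows that
\begin{equation}\label{simplex}
 \frac2{\pi^{d/2}}\int_{\R^d}e^{-\sum_{\alpha\in I}y_\alpha^2}\,y_I\Delta_I\,dz=2^{-n}.
\end{equation}
So \eqref{hom1} implies $\EN(A,\sigma)\le2^{-n}\binom t{n+1}$, with equality if $A$ is a basis. In \cite[Theorem~1.5]{ETT} this bound is stated with the factor $(n+1)4^{-n}$, which by the equality case is too small for $n\ge2$.
\end{rem}

\subsection{Reduction to pairs of exponent vectors}

This subsection is needed only for Theorems~\ref{growth}(c) and~\ref{mixed}. Put $b(v):=v/(1+v)$. For fixed $x$ and $s>0$ define
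\begin{equation}\label{rho}
 b_\alpha:=b(sp_\alpha),\qquad B:=\sum_{\alpha\in A}b_\alpha,\qquad \rho_{\alpha\beta}(x):=\frac{\sqrt2}\pi\int_0^\infty\frac{b_\alpha b_\beta}{B}\,\frac{ds}{s^{3/2}} .
\end{equation}

\begin{lemma}\label{cut}
The standard deviation of a function $\ell\colon A\to\R$ with respect to $p(x)$ is at most $\sum_{\{\alpha,\beta\}}\rho_{\alpha\beta}(x)\,|\ell(\alpha)-\ell(\beta)|$, where the sum runs over unordered pairs.
\end{lemma}

\begin{proof}
Up to an additive constant, $\ell$ is a nonnegative combination of indicator functions of nested subsets. The stated sum is additive over such a combination, and the standard deviation is subadditive. So we may assume that $\ell$ is the indicator function of a nonempty proper subset $U\subset A$.

Let $P:=\sum_{\alpha\in U}p_\alpha$ and $V:=P(1-P)$. Since $b$ is subadditive,
\[
 B':=\sum_{\alpha\in U}b_\alpha\ge b(sP),\qquad B'':=\sum_{\beta\notin U}b_\beta\ge b(s(1-P)).
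\]
Therefore $B'B''/B=(1/B'+1/B'')^{-1}\ge sV/(1+2sV)$, and
\[
 \sum_{\alpha\in U,\ \beta\notin U}\rho_{\alpha\beta}\ \ge\ \frac{\sqrt2}\pi\int_0^\infty\frac{V}{1+2sV}\,\frac{ds}{\sqrt s}=\sqrt V .\qedhere
\]
\end{proof}

\begin{corollary}\label{pairs}
For a mixed system, let $\rho^{(i)}$ be the weights \eqref{rho} belonging to $(A_i,\sigma_i)$. The expected number of nondegenerate positive zeros is at most
\[
 \pi^{-n}\sum_{\{\alpha_1,\beta_1\}\subseteq A_1}\cdots\sum_{\{\alpha_n,\beta_n\}\subseteq A_n}|\det(\beta_1-\alpha_1,\ldots,\beta_n-\alpha_n)|\int_{\R^n}\prod_{i=1}^n\rho^{(i)}_{\alpha_i\beta_i}(x)\,dx .
\]
\end{corollary}

\begin{proof}
For a linear form $\ell$ on $\R^n$, Lemma~\ref{cut} gives
\[
 \E|\ell(X_i)|\le\sqrt{2/\pi}\sum_{\{\alpha,\beta\}\subseteq A_i}\rho^{(i)}_{\alpha\beta}\,|\ell(\beta-\alpha)| .
\]
Apply this to one column after the other in Proposition~\ref{rice}(b).
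\end{proof}

\section{Random polyhedra with few facets}

The aim of this section is the following estimate, in which
\[
 \lambda(\eps):=\tfrac14\log(1+4\eps^{-2}).
\]

\begin{proposition}\label{key}
{\rm(a)} For all $\eps>0$ we have $G(\eps)\le\sqrt{(d+1)\binom{2t}d}\;\lambda(\eps)^{d/2}$.

{\rm(b)} If $n$ is even and $\eps\ge t^{-1/2}$, then $G(\eps)\lesssim(t\lambda(\eps))^{n/2}/\eps$.
\end{proposition}

The proof uses two lemmas. The first expresses that a linear program has at most one optimal vertex.

\begin{lemma}\label{vertex}
Let $u_1,\ldots,u_m$ be affine functions on a finite-dimensional real affine space $V$, and let $w$ be a linear form on its direction space. Call $S\subseteq\{1,\ldots,m\}$ \emph{positive} if the linear parts of the $u_i$, $i\in S$, form a basis of the space of linear forms in which $w$ has strictly positive coordinates. For such $S$, let $du_S$ be the Lebesgue measure on $V$ in the coordinates $(u_i)_{i\in S}$. If $\phi_1,\ldots,\phi_m\colon\R\to[0,\infty)$ are nondecreasing $C^1$ functions that tend to $0$ at $-\infty$, then
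\[
 \sum_{S\text{ positive}}\ \int_Ve^{-\sum_{i=1}^m\phi_i(u_i)}\prod_{i\in S}\phi_i'(u_i)\;du_S\ \le\ 1 .
\]
\end{lemma}

\begin{proof}
Take independent $\tau_i\in\R\cup\{\infty\}$ with $\Prob\{\tau_i>u\}=e^{-\phi_i(u)}$. Consider the polyhedron $P:=\{z\in V\mid u_i(z)\le\tau_i\text{ for all }i\}$. For positive $S$, let $\mathcal E_S$ be the event that some point $z_S$ satisfies $u_i(z_S)=\tau_i$ for $i\in S$ and $u_i(z_S)<\tau_i$ for $i\notin S$. Conditioning on $(\tau_i)_{i\in S}$ shows that the probability of $\mathcal E_S$ is the integral in the statement.

If $\mathcal E_S$ occurs, then $z_S$ is the unique maximizer of $w$ on $P$, because $S$ is positive. Moreover, $S$ is the set of inequalities that are tight at~$z_S$. Hence the events $\mathcal E_S$ are pairwise disjoint.
\end{proof}

For an independent set $R\subseteq A$ and $\eta\in\R_+^R$, consider the affine subspace
\[
 L_{R,\eta}:=\{z\in\R^d\mid y_\alpha(z)=\eta_\alpha\text{ for all }\alpha\in R\}.
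\]
The second lemma is a continuous version of the bound of Clarkson and Shor~\cite{CS} for the number of faces of low level in a hyperplane arrangement.

\begin{lemma}\label{faces}
Let $\nu$ be an absolutely continuous measure on $\R_+$ of finite mass $|\nu|$. For $k>0$ and $0\le r\le d$ we have
\[
 \sum_{R}\int_{\R_+^R}\ \sup_{z\in L_{R,\eta}}\exp\Big(-\frac1k\sum_{\gamma\in A}\nu\big((0,y_\gamma(z)]\big)\Big)\,d\nu^{\otimes r}(\eta)\ \lesssim\ k^r\Big(1+\frac{t|\nu|}k\Big)^{\lfloor d/2\rfloor},
\]
where $R$ runs over the independent sets of cardinality~$r$.
\end{lemma}

\begin{proof}
Take independent $\tau_\gamma\in(0,\infty]$, $\gamma\in A$, with $\Prob\{\tau_\gamma>y\}=e^{-\nu((0,y])/k}$. The inequalities $y_\gamma(z)\le\tau_\gamma$ define a polyhedron $P\subseteq\R^d$. The number $m$ of finite $\tau_\gamma$ is binomially distributed with mean at most $t|\nu|/k$. By Proposition~\ref{UBT}, the expected number of faces of $P$ is
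\[
 \lesssim\E(1+m)^{\lfloor d/2\rfloor}\lesssim(1+t|\nu|/k)^{\lfloor d/2\rfloor}.
\]

Call $R$ \emph{active} if it is the set of tight inequalities at some point of~$P$. There are at most as many active sets as faces. Given $(\tau_\alpha)_{\alpha\in R}=\eta$ and any $z\in L_{R,\eta}$, the set $R$ is active with probability at least $\prod_{\gamma\notin R}e^{-\nu((0,y_\gamma(z)])/k}$. On $\R_+$, the law of $\tau_\alpha$ is $k^{-1}e^{-\nu((0,y])/k}\,d\nu(y)$. So $R$ is active with probability at least $k^{-r}$ times the integral in the statement. Summing over $R$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Put
\[
 \phi(y):=y^2+\eps y,\qquad F(z):=\sum_{\gamma\in A}\phi(y_\gamma(z)),\qquad \phi'_R:=\prod_{\alpha\in R}\phi'(y_\alpha).
\]
Choose $w\in\R^d$ such that, for every basis $I$, all coefficients in $w=\sum_{\alpha\in I}c_\alpha\hat\alpha$ are nonzero. Split $I=I_+\cup I_-$ according to their signs, and define
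\[
 H_r(w):=\sum_{I:\ |I_-|=r}\int_{\R^d}e^{-F}\,\frac{\phi'_{I_+}}{\phi'_{I_-}}\,y_I\Delta_I\,dz .
\]
Replacing $w$ by $-w$ exchanges $I_+$ and $I_-$. The Cauchy--Schwarz inequality thus gives
\begin{equation}\label{CS}
 G(\eps)\le\sum_{r=0}^d\sqrt{H_r(w)\,H_{d-r}(-w)} .
\end{equation}
The bounds for $H_r$ below hold equally for $w$ and $-w$.

We group the bases according to $R=I_-$ and write $S=I_+$. In the coordinates $(u_\alpha)_{\alpha\in I}$, Fubini's theorem gives
\begin{equation}\label{fub}
 H_r(w)=\sum_{R}\int_{\R_+^R}\bigg(\sum_S\int_{L_{R,\eta}}e^{-F}\,\phi'_S\,y_S\,du_S\bigg)\prod_{\alpha\in R}\frac{d\eta_\alpha}{\phi'(\eta_\alpha)} .
\end{equation}
Here $R$ runs over the independent sets of cardinality $r$, and $S$ over the sets for which $I=R\cup S$ is a basis with $I_-=R$ and $I_+=S$. On the direction space of $L_{R,\eta}$, the forms $\langle\hat\alpha,\cdot\rangle$ with $\alpha\in R$ vanish. So every such $S$ is positive in the sense of Lemma~\ref{vertex}, for the form $\langle w,\cdot\rangle$ and the functions $u_\gamma$, $\gamma\notin R$, on $V=L_{R,\eta}$.

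(a) Apply Lemma~\ref{vertex} with $\phi_\gamma(u)=\phi(e^u)$. It bounds the large bracket in \eqref{fub} by $\prod_{\alpha\in R}e^{-\phi(\eta_\alpha)}$. Since $(\phi')^2=4\phi+\eps^2$, we have
\begin{equation}\label{lam}
 \int_0^\infty\frac{e^{-\phi(y)}}{\phi'(y)}\,dy=\int_0^\infty\frac{e^{-v}\,dv}{4v+\eps^2}=\frac14\int_0^\infty e^{-v}\log\Big(1+\frac{4v}{\eps^2}\Big)dv\le\lambda(\eps),
\end{equation}
by partial integration and Jensen's inequality. Writing $\lambda=\lambda(\eps)$, we conclude that
\begin{equation}\label{Ha}
 H_r(w)\le\binom tr\lambda^r .
\end{equation}
Insert this in \eqref{CS}. Assertion (a) follows from Cauchy--Schwarz and the identity $\sum_r\binom tr\binom t{d-r}=\binom{2t}d$.

(b) We bound one factor $e^{-F/2}$ by its supremum on $L_{R,\eta}$, and apply Lemma~\ref{vertex} to the other with $\phi_\gamma(u)=\phi(e^u)/2$. With the measure $d\nu:=e^{-\phi(y)/2}\,dy/\phi'(y)$, this gives
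\[
 H_r(w)\le2^{d-r}\sum_R\int_{\R_+^R}\ \sup_{L_{R,\eta}}e^{-F/2}\ d\nu^{\otimes r}(\eta).
\]
As in \eqref{lam}, we find $|\nu|\le\lambda(\eps/\sqrt2)\le2\lambda$. Moreover, $\nu((0,y])\le y/\eps\le\phi(y)/\eps^2$. So Lemma~\ref{faces} with $k=2/\eps^2$ yields
\[
 H_r(w)\lesssim\eps^{-2r}(1+t\eps^2\lambda)^{n/2}.
\]
The function $\eps^2\lambda(\eps)$ is increasing, so $t\eps^2\lambda\ge\lambda(t^{-1/2})\ge\frac14\log5$. For $r\ge n/2+1$ it follows that
\begin{equation}\label{Hb}
 H_r(w)\lesssim(t\lambda)^r\,(t\eps^2\lambda)^{n/2-r}\lesssim(t\lambda)^r\,(t\eps^2\lambda)^{-1}.
\end{equation}
In each term of \eqref{CS}, one of $r$ and $d-r$ is at least $n/2+1$. We use \eqref{Hb} for that factor and \eqref{Ha} for the other. This gives $G(\eps)\lesssim(t\lambda)^{d/2}(t\eps^2\lambda)^{-1/2}=(t\lambda)^{n/2}/\eps$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We have $4\lambda(\eps)>a$ exactly when $\eps<2(e^a-1)^{-1/2}$. Using $e^a-1\ge ae^{a/2}$, we obtain
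\[
 \int_0^\infty\lambda(\eps)^{d/2}\,d\eps=\frac d{2^d}\int_0^\infty\frac{a^{d/2-1}}{\sqrt{e^a-1}}\,da\le\frac d{2^d}\int_0^\infty a^{n/2-1}e^{-a/4}\,da=\frac d2\,\Gamma(n/2).
\]
Hence \eqref{hom2} and Proposition~\ref{key}(a) give
\[
 \EN(A,\sigma)\le\frac{d^2\,\Gamma(d/2)}{\pi^{d/2}}\sqrt{(d+1)\frac{(2t)^d}{d!}}=d^2\sqrt{\frac{d+1}d\,a_d}\ \Big(\frac t\pi\Big)^{d/2},
\]
where $a_d:=2^d\,\Gamma(d/2)^2/(d-1)!$. We have $a_2=4$, $a_3=\pi$ and $a_{d+2}=a_d\,d/(d+1)$. So the last square root is at most $\sqrt6<3$, which proves \eqref{main1}.

For \eqref{main2}, we bound the $\ell_2$ norm in \eqref{hom1} by the $\ell_1$ norm and translate $h$ by $\log\sqrt2$. Since $2y^2\ge y^2+\eps y-\eps^2/4$, we get
\[
 \EN(A,\sigma)\le2\Big(\frac2\pi\Big)^{d/2}\sum_I\int_{\R^d}e^{-2\|y\|_2^2}\,y_I\Delta_I\,dz\le2\Big(\frac2\pi\Big)^{d/2}e^{t\eps^2/4}\,G(\eps).
\]
Proposition~\ref{key}(a) with $\eps^2=2d/t$ completes the proof.\qed

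\section{Proof of Theorem~\ref{growth}}

The upper bound in (a) is \eqref{main1}. The lower bounds in (b) and (c) are Theorem~\ref{counter}, which is proved in the next section. Three inequalities remain.

\subsection{The lower bound for odd $n$}

Let $\alpha_j:=(j,j^2,\ldots,j^n)$ and $\sigma(\alpha_j):=e^{-Qj^d}$ for $j=1,\ldots,t$, where $Q$ is a large parameter. We identify $\alpha_j$ with~$j$. Since $d$ is even, there are $\binom{t-d/2}{d/2}$ sets $I$ that are unions of $d/2$ disjoint pairs $\{i,i+1\}$. Each of them is a basis, and $q_I(j):=\prod_{i\in I}(j-i)\ge1$ for $j\notin I$.

Let $z_I\in\R^d$ be the coefficient vector of the polynomial $j^d-q_I(j)$ in $j$, which has degree at most~$n$. Then
\[
 y_{\alpha_j}(Qz_I+z)=e^{-Qq_I(j)}\,e^{\langle\hat\alpha_j,z\rangle}.
\]
Fix a ball $U\subseteq\R^d$. The sets $Qz_I+U$ are pairwise disjoint for large~$Q$. On $Qz_I+U$, the coordinates $y_{\alpha_j}$ with $j\notin I$ tend uniformly to zero as $Q\to\infty$, and the others do not depend on~$Q$. We restrict the integral \eqref{hom1} to these sets and keep on each only the term of~$I$. Let $Q\to\infty$, and then let $U$ exhaust $\R^d$. By \eqref{simplex}, we obtain
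\begin{equation}\label{oddlower}
 E_n(t)\ge2^{-n}\binom{t-d/2}{d/2}\gtrsim t^{(n+1)/2}.
\end{equation}

\subsection{The upper bound for even $n$}

We split the integral in \eqref{hom2} at $t^{-1/2}$ and use the two parts of Proposition~\ref{key}:
\[
 \EN(A,\sigma)\lesssim t^{d/2}\int_0^{t^{-1/2}}\lambda(\eps)^{d/2}\,d\eps+t^{n/2}\int_{t^{-1/2}}^\infty\lambda(\eps)^{n/2}\,\frac{d\eps}\eps .
\]
The first integral is $\lesssim t^{-1/2}(\log t)^{d/2}$. In the second, $\lambda(\eps)\lesssim\log t$ throughout and $\lambda(\eps)\le\eps^{-2}$, so it is $\lesssim(\log t)^{n/2+1}$. This proves the upper bound in~(b).

\subsection{The upper bound for $n=2$}

Apply Corollary~\ref{pairs} with both equations belonging to $(A,\sigma)$, and insert \eqref{rho}. We get a sum over pairs $\{\alpha,\beta\}$ and $\{\gamma,\delta\}$, with integration variables $s$ and $s'$, respectively. By symmetry, we may restrict to $s'\le s$ at the cost of a factor~$2$.

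Write $\Delta_{\alpha\beta\gamma}:=|\det(\hat\alpha,\hat\beta,\hat\gamma)|$. Then $|\det(\beta-\alpha,\delta-\gamma)|\le\Delta_{\alpha\beta\gamma}+\Delta_{\alpha\beta\delta}$. In each of the two resulting terms, we sum over the index that is absent from the determinant. This cancels the denominator $B$ belonging to~$s'$. Thus
\[
 \EN(A,\sigma)\lesssim\int_{\R^2}\int_0^\infty\frac1{s^{3/2}B}\sum_{\alpha,\beta,\gamma}b_\alpha b_\beta\,\Delta_{\alpha\beta\gamma}\int_0^sb(s'p_\gamma)\,\frac{ds'}{s'^{3/2}}\ ds\,dx .
\]
Substitute $s=\|y(x,h)\|_2^2$, so that $sp_\alpha=y_\alpha^2$ and $ds/s=2\,dh$. The innermost integral equals $2s^{-1/2}y_\gamma\arctan y_\gamma$. Hence, with $\chi(y):=\min(y^2,1)$,
\[
 \EN(A,\sigma)\lesssim\int_{\R^3}\frac1{sB}\sum_{\alpha,\beta,\gamma}\chi(y_\alpha)\chi(y_\beta)\chi(y_\gamma)\max(y_\gamma,1)\,\Delta_{\alpha\beta\gamma}\,dz .
\]
Put $g_1(y):=\chi(y)\max(y,1)^{-1/4}$ and $g_2(y):=\chi(y)\max(y,1)^{3/2}$. The weight of a triple does not decrease if we replace it by the product of $g_2$ at the largest of its three coordinates and $g_1$ at the other two. Therefore
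\begin{equation}\label{biv}
 \EN(A,\sigma)\lesssim\int_{\R^3}\frac1{sB}\sum_{R=\{\alpha,\beta\}}\ \sum_\gamma g_1(y_\alpha)g_1(y_\beta)g_2(y_\gamma)\,\Delta_{\alpha\beta\gamma}\,dz .
\end{equation}

For integer powers $k,q$ of~$2$, let $K$ be the region of $\R^3$ where $k/2<B\le k$ and $q/2<s\le q$. Since $B<\min(s,t)$, it is empty unless $k\le q$ and $k<2t$. To estimate the contribution of $K$ to \eqref{biv}, we first integrate along the lines $L=L_{R,\eta}$.

We have $\int_0^yg_2(v)\,dv/v\le g_2(y)$. Each $g_2(y_\gamma)$ is monotone along $L$, so its supremum on $K\cap L$ is approached at one of the two ends of this set. Furthermore, $g_2(y)=(y^2)^{3/4}\chi(y)^{1/4}$ and $\chi(y_\gamma)\le2b_\gamma$. With H\"older's inequality we get
\[
 \sum_\gamma\int_{K\cap L}g_2(y_\gamma)\,|du_\gamma|\le\sum_\gamma\sup_{K\cap L}g_2(y_\gamma)\le2\sup_K\sum_\gamma g_2(y_\gamma)\lesssim q^{3/4}k^{1/4}.
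\]

It remains to measure the set of lines that meet~$K$. These have $\eta\in(0,\sqrt q\,]^R$. Let $\nu$ be the measure $g_1(y)\,dy/y$ restricted to $(0,\sqrt q\,]$. Then $\nu((0,y])\le5\chi(y)$. So $|\nu|\le5\min(q,1)$, and $\sum_\gamma\nu((0,y_\gamma])\le10k$ on~$K$. Lemma~\ref{faces} with $r=2$ and $d=3$ gives
\[
 \sum_R\nu^{\otimes2}\{\eta\mid L_{R,\eta}\cap K\ne\emptyset\}\lesssim k^2+kt\min(q,1).
\]
Since $sB\asymp kq$ on $K$, the contribution of $K$ to \eqref{biv} is
\[
 \lesssim(k/q)^{1/4}\big(k+t\min(q,1)\big).
\]
We sum this over $q\ge k$. For $1\le k<2t$ the result is $\lesssim t$. For $k<1$ it is $\lesssim tk^{1/8}$, because $\min(q,1)\le q^{1/8}$. Summing over $k$ gives $\EN(A,\sigma)\lesssim t\log t$.\qed

\section{Proof of Theorem~\ref{counter}}

Let $n=2m$ and $T:=\lfloor(t-n-1)/m\rfloor$, and let $Q$ be a large integer. Denote by $e_1,\ldots,e_n$ the standard basis of $\R^n$. The support $A$ consists of
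\begin{itemize}
\item the vertices $0,\ Q^{T+2}e_1,\ \ldots,\ Q^{T+2}e_n$ of a simplex;
\item the points $\alpha_{l,j}:=Q^je_{2l-1}+Q^{T+1-j}e_{2l}$ for $1\le l\le m$ and $1\le j\le T$;
\item as many of the points $(Q^{T+2}-j)e_1$, $1\le j<m$, as are needed to reach cardinality~$t$.
\end{itemize}
All these points lie in the simplex.

For each choice of integers $1\le a_l<a'_l\le T$, $l=1,\ldots,m$, consider the box in $\R^n$ parametrized by
\[
 x_{2l-1}=-Q^{-a'_l}\zeta_{2l-1},\qquad x_{2l}=-Q^{a_l-T-1}\zeta_{2l},\qquad\zeta\in[1,2]^n .
\]
These boxes are pairwise disjoint for $Q>2$. On such a box,
\[
 e^{\langle\alpha_{l,j},x\rangle}=\exp\big(-Q^{j-a'_l}\zeta_{2l-1}-Q^{a_l-j}\zeta_{2l}\big).
\]
As $Q\to\infty$, this function of $\zeta$ converges in the $C^1$ norm. The limit is $e^{-\zeta_{2l-1}}$ for $j=a'_l$, it is $e^{-\zeta_{2l}}$ for $j=a_l$, it is $1$ for $a_l<j<a'_l$, and it is $0$ otherwise. The monomials of the nonzero points on the coordinate axes tend to $0$ in the $C^1$ norm as well.

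Put $k_l:=a'_l-a_l$. The limit of the vector of monomials has the coordinates $e^{-\zeta_1},\ldots,e^{-\zeta_n}$, then $M:=1+\sum_l(k_l-1)$ coordinates equal to~$1$, and zeros. Merging the constant coordinates into a single one of value $\sqrt M$ is an isometry. By \eqref{CB}, the Jacobian $\sqrt{\det((D_\zeta\psi)^TD_\zeta\psi)}$ therefore converges uniformly to
\[
 \bigg(\frac{M\prod_ie^{-2\zeta_i}}{(M+\sum_ie^{-2\zeta_i})^{n+1}}\bigg)^{1/2}\gtrsim M^{-m}\ge(k_1+\cdots+k_m)^{-m}.
\]
The integral of this Jacobian over $[1,2]^n$ is the integral of $\sqrt{\det C}$ over the box.

The number of boxes does not depend on~$Q$. For given $k_1,\ldots,k_m\le T/2$, there are at least $(T/2)^m$ of them. So for large $Q$, Proposition~\ref{rice}(a) gives
\[
 \EN(A,\mathbf 1)\gtrsim T^m\sum_{1\le k_1,\ldots,k_m\le T/2}(k_1+\cdots+k_m)^{-m}\ge T^m\sum_{1\le j\le T/2}\frac{j^{m-1}}{(mj)^m}\gtrsim t^{n/2}\log t .
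\]
In the second step we kept only the terms with $k_2,\ldots,k_m\le k_1=j$.\qed

\section{Proof of Theorem~\ref{mixed}}

We first bound the weights \eqref{rho} of a single equation by a mixture of the integrands of Lemma~\ref{vertex}. For $v\ge0$, the weighted inequality of arithmetic and geometric means gives
\[
 (1+v)^{3/4}=\sqrt3\,\Big(\frac{1+v}3\Big)^{3/4}3^{1/4}\le\sqrt3\,\Big(1+\frac v4\Big).
\]
Comparing derivatives, we deduce that $\log(1+v)\le\sqrt3\,v(1+v)^{-3/4}=\sqrt3\,b(v)^{3/4}v^{1/4}$. By H\"older's inequality,
\[
 \Lambda:=\sum_{\gamma\in A}\log(1+sp_\gamma)\le\sqrt3\,B^{3/4}s^{1/4}.
\]
Fix $\alpha\in A$ and put $v:=sp_\alpha$. Since $v\le s$, we obtain
\[
 \frac1{s^{1/2}B}\le\frac{3^{2/3}}{v^{1/6}\Lambda^{4/3}}=\frac{3^{2/3}}{\Gamma(4/3)\,v^{1/6}}\int_0^\infty\theta^{1/3}e^{-\theta\Lambda}\,d\theta .
\]

Define $\phi_{\theta,v}(u):=\theta\log(1+ve^{2u})$ and $u_{\gamma\alpha}:=u_\gamma-u_\alpha$. The latter is an affine function of $x$ with linear part $\langle\gamma-\alpha,\cdot\rangle$, and $sp_\gamma=ve^{2u_{\gamma\alpha}}$. Hence, for $\beta\ne\alpha$,
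\[
 \phi'_{\theta,v}(u_{\beta\alpha})=2\theta b_\beta,\qquad e^{-\theta\Lambda}=(1+v)^{-\theta}\,e^{-\sum_{\gamma\ne\alpha}\phi_{\theta,v}(u_{\gamma\alpha})}.
\]
Substituting $v$ for $s$ in \eqref{rho}, we arrive at
\begin{equation}\label{mix}
 \rho_{\alpha\beta}(x)\le\int_{\R_+^2}\phi'_{\theta,v}(u_{\beta\alpha})\,e^{-\sum_{\gamma\ne\alpha}\phi_{\theta,v}(u_{\gamma\alpha})}\,d\omega(\theta,v),
\end{equation}
where
\[
 d\omega:=\frac{3^{2/3}}{\sqrt2\,\pi\,\Gamma(4/3)}\,\theta^{-2/3}v^{-1/6}(1+v)^{-1-\theta}\,d\theta\,dv .
\]
The measure $\omega$ does not depend on $x$, $A$ or~$\sigma$. To bound its mass, we integrate over $\theta$, substitute $a=\log(1+v)$, and use $e^a-1\ge ae^{a/2}$:
\[
 |\omega|=\frac{3^{5/3}}{\sqrt2\,\pi}\int_0^\infty\frac{da}{a^{1/3}(e^a-1)^{1/6}}\le\frac{3^{5/3}}{\sqrt2\,\pi}\int_0^\infty\frac{e^{-a/12}}{\sqrt a}\,da=3^{5/3}\sqrt{6/\pi}<9<3\pi .
\]

We now return to the mixed system. Choose $w\in\R^n$ that has no zero coordinate in any basis of the form $(\beta_1-\alpha_1,\ldots,\beta_n-\alpha_n)$ with $\alpha_i,\beta_i\in A_i$. In each nonzero summand of Corollary~\ref{pairs}, there is exactly one way to order the $n$ pairs so that all coordinates of $w$ are positive. We order them in this way and group the summands by $(\alpha_1,\ldots,\alpha_n)$. There are at most $t_1\cdots t_n$ groups.

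Within one group, we bound each $\rho^{(i)}_{\alpha_i\beta_i}$ by \eqref{mix}, with its own parameters $(\theta_i,v_i)$. For fixed values of these parameters, apply Lemma~\ref{vertex} on $V=\R^n$ with the form $\langle w,\cdot\rangle$. The affine functions are the $u_{\gamma\alpha_i}$ of the $i$th equation, indexed by the pairs $(i,\gamma)$ with $\gamma\in A_i\setminus\{\alpha_i\}$, and the function attached to $(i,\gamma)$ is $\phi_{\theta_i,v_i}$. Distinct summands of the group give distinct positive sets $S=\{(1,\beta_1),\ldots,(n,\beta_n)\}$, and
\[
 du_S=|\det(\beta_1-\alpha_1,\ldots,\beta_n-\alpha_n)|\,dx .
\]
So for fixed parameters the group sums to at most~$1$. After integrating over the parameters, it sums to at most $|\omega|^n$. The expected number of nondegenerate positive zeros is therefore at most
\[
 \pi^{-n}|\omega|^n\,t_1\cdots t_n\le3^n\,t_1\cdots t_n .
\]
This completes the proof.\qed

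\end{document}
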